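\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tv}{\mathbb{TV}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title[Mutations, flat families and the binomial theorem]
{Mutations of Laurent Polynomials, Flat Families\\ and the Binomial Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{toric varieties; mutations; flat families; Newton polytopes}
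\subjclass[2020]{14M25; 14D06}

\begin{document}

\begin{abstract}
Ilten proved that the toric varieties associated with a Laurent polynomial and
with its mutation are fibers of a flat projective family over $\PP^1$. We give a
short direct proof by writing down a basis of the coordinate algebra of the
family. The binomial theorem and convexity show that its span is a ring, and
flatness and both special fibers can be read off from the basis.
\end{abstract}

\maketitle

\section{Introduction}

Fix a non-zero Laurent polynomial $g\in\CC[z_2^{\pm1},\ldots,z_n^{\pm1}]$, and
let $\phi$ be the automorphism of the field $\CC(z_1,\ldots,z_n)$ which sends
$z_1$ to $z_1/g$ and fixes $z_2,\ldots,z_n$.

\begin{Definition}[{cf.~\cite{GU} and \cite[Example~1.2]{Ilten}}]\label{def:mut}
We call $\phi$ a \emph{mutation} of $f\in\CC[z_1^{\pm1},\ldots,z_n^{\pm1}]$ if
$\phi(f)$ also lies in $\CC[z_1^{\pm1},\ldots,z_n^{\pm1}]$.
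\end{Definition}

Expanding in powers of $z_1$, we have
\begin{equation}\label{eq:f}
f=\sum_i f_i z_1^i,\qquad \phi(f)=\sum_i \big(f_i/g^i\big)z_1^i,
\end{equation}
so the condition is that every $f_i/g^i$ be a Laurent polynomial in
$z_2,\ldots,z_n$.

Write $\Delta(f)$ for the Newton polytope of $f$. If the origin is an interior
point of a lattice polytope $\Delta$, then the cones over the proper faces of
$\Delta$ form a fan, whose toric variety we denote by $\tv(\Delta)$. Our aim is
an elementary proof of the following theorem of Ilten.

\begin{Theorem}[{\cite[Theorem~1.3]{Ilten}}]\label{thm:main}
Suppose that $\phi$ is a mutation of $f$ and that the origin is an interior point
of $\Delta(f)$. Then it is also an interior point of $\Delta(\phi(f))$, and
$\tv(\Delta(f))$ and $\tv(\Delta(\phi(f)))$ are the scheme-theoretic fibers over
$0$ and $\infty$ of a flat projective morphism $\pi\colon\cX\to\PP^1$.
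\end{Theorem}

The proof in \cite{Ilten} takes the family, its flatness and its fibers from the
deformation theory of $T$-varieties of Ilten and Vollmert \cite{IV}, which rests
on the polyhedral divisors of Altmann and Hausen \cite{AH}. A second approach
embeds both varieties in a toric variety of dimension $n+1$ and defines the
family by a trinomial in Cox coordinates. This is carried out for Fano polygons
in \cite[Lemma~7]{ACC}, where the family is also shown to be $\QQ$-Gorenstein.
For Fano polytopes of any dimension it is due to Petracci \cite{Petracci}, who
builds on work of Altmann and Mavlyutov and deforms the toric boundary as well.

The proof below needs no polyhedral divisors, no ambient toric variety and no
defining equations. We attach a rational function to each lattice point of a
cone and check that these functions span a ring. This ring is a free module over
the base, so flatness is automatic. The chart at $\infty$ is obtained from the
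chart at $0$ by symmetry.

The family itself is not new, and several of our ingredients have appeared
before. The piecewise linear map $\mu$ used below is the dual description of a
mutation given by Akhtar, Coates, Galkin and Kasprzyk \cite{ACGK}. The closest
precedent for our product rule \eqref{eq:product} is due to Filip
\cite[Section~3]{Filip}. He deforms the equations of an affine Gorenstein toric
variety using the same binomial coefficients, and proves flatness by lifting the
relations among these equations; in \cite{Filip2} he obtains flat families from
Gr\"obner bases. The idea of producing toric degenerations from a basis indexed
by lattice points is borrowed from the theta functions of Gross, Hacking, Keel
and Kontsevich \cite[Section~8]{GHKK}, see also \cite{EHM}. Our contribution is
to observe that the closed formula \eqref{eq:theta} for such a basis proves
Theorem~\ref{thm:main} without any of these theories.

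In Section~\ref{sec:fam} we construct a family from any two cones related by a
piecewise linear shear, and in Section~\ref{sec:main} we deduce
Theorem~\ref{thm:main}. Section~\ref{sec:adm}, which is not needed for the main
theorem, explains how the same argument gives the general criterion
\cite[Theorem~2.1]{Ilten}.

Throughout, $N$ and $M$ are dual lattices, with associated $\QQ$-vector spaces
$N_\QQ$ and $M_\QQ$. The monomial in $\CC[M]$ with exponent $m$ is written
$\chi^m$. Cones are convex and rational polyhedral. Apart from the basic
properties of $\spec$ and $\Proj$, we use three textbook facts.
\begin{enumerate}
\item[(a)] The lattice points of a cone form a finitely generated monoid
(Gordan's lemma, \cite[Proposition~1.2.17]{CLS}).
\item[(b)] If a graded ring $B=\bigoplus_{k\ge0}B_k$ is finitely generated over
$B_0$, then $\bigoplus_{k\ge 0} B_{kd}$ is generated over $B_0$ by $B_d$ for all
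sufficiently divisible $d>0$ \cite[Chapter~III, \S1.3]{Bourbaki}.
\item[(c)] Let the origin be an interior point of a lattice polytope
$\Delta\subset\QQ^n$, and let $C\subset\QQ^{n+1}$ be dual to the cone over
$\{1\}\times\Delta$. Then $\tv(\Delta)\cong\Proj\CC[C\cap\ZZ^{n+1}]$, with the
grading by the first coordinate. This is \cite[Theorem~7.1.13]{CLS}, applied to
an integral dilate of the polar polytope of $\Delta$.
\end{enumerate}

\section{Families from piecewise linear shears}\label{sec:fam}

Choose $u\in M$ and a lattice polytope $G\subset N_\QQ$ on which $u$ vanishes.
For $m\in M_\QQ$, put
\[
h(m):=\min_{w\in G}\langle m,w\rangle,\qquad \mu(m):=m+h(m)u.
\]
The function $h$ is integral on $M$. For all $m,m'\in M_\QQ$ and $a\in\QQ$ it
satisfies
\begin{equation}\label{eq:h}
h(0)=0,\qquad h(m+au)=h(m),\qquad h(m+m')\ge h(m)+h(m').
\end{equation}
In particular, $\mu$ is a bijection of $M_\QQ$ and of $M$, with inverse
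$m\mapsto m-h(m)u$.

\begin{Theorem}\label{thm:family}
Let $C_0,C_\infty\subset M_\QQ$ be cones with $\mu(C_0)=C_\infty$, and set
$S_0=C_0\cap M$ and $S_\infty=C_\infty\cap M$.
\begin{enumerate}
\item[(i)] There is a flat affine morphism of finite type to $\PP^1$ whose fibers
over $0$ and $\infty$ are $\spec\CC[S_0]$ and $\spec\CC[S_\infty]$.
\item[(ii)] Let $v\in N$ vanish on $u$ and be positive on $C_0\setminus\{0\}$,
and give $\chi^m$ the degree $\langle m,v\rangle$. Then there is a flat
projective morphism to $\PP^1$ whose fibers over $0$ and $\infty$ are
$\Proj\CC[S_0]$ and $\Proj\CC[S_\infty]$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $t$ be the coordinate on $\PP^1$. In the fraction field of $\CC[M][t]$,
define
\begin{equation}\label{eq:theta}
\theta_m:=\chi^m\big(1+t\chi^{-u}\big)^{-h(m)}\quad(m\in M),\qquad
A_0:=\sum_{m\in S_0}\CC[t]\,\theta_m.
\end{equation}

\emph{Step 1: $A_0$ is a ring.} We have $\theta_0=1$. Given $m,m'\in S_0$, put
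$\delta=h(m+m')-h(m)-h(m')\ge0$. By \eqref{eq:h} and the binomial theorem,
\begin{equation}\label{eq:product}
\theta_m\theta_{m'}=\theta_{m+m'}\big(1+t\chi^{-u}\big)^{\delta}
=\sum_{j=0}^{\delta}\binom{\delta}{j}t^j\,\theta_{m+m'-ju}.
\end{equation}
The indices on the right lie on the segment from $m+m'$ to $m+m'-\delta u$. The
first endpoint is in $S_0$. So is the second, because
\[
\mu(m+m'-\delta u)=\mu(m)+\mu(m')\in S_\infty.
\]
Since $C_0$ is convex, all the indices are in $S_0$.

\emph{Step 2: $A_0$ is a finitely generated $\CC[t]$-algebra.} The cone $C_0$ is
the union of the finitely many cones
$C^w=\{m\in C_0: h(m)=\langle m,w\rangle\}$, where $w$ is a vertex of $G$. On
$C^w$ the function $h$ is linear, so $\theta_m\theta_{m'}=\theta_{m+m'}$ for
$m,m'\in C^w\cap M$. Now apply Gordan's lemma to each $C^w$.

\emph{Step 3: $A_0$ is free over $\CC[t]$, and $A_0/tA_0\cong\CC[S_0]$.} We may
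set $t=0$ in $\theta_m$, and the result is $\chi^m$. Given a non-trivial
$\CC[t]$-linear relation among the $\theta_m$, divide by the largest power of $t$
common to its coefficients and set $t=0$. This gives a non-trivial linear
relation among the $\chi^m$, which is impossible. So the $\theta_m$ with
$m\in S_0$ are a basis of $A_0$. The ring homomorphism $A_0/tA_0\to\CC[S_0]$
given by $t=0$ thus takes a basis to a basis.

\emph{Step 4: gluing.} Replacing $u$ by $-u$ leaves $h$ unchanged and replaces
$\mu$ by its inverse. Hence Steps 1--3 also apply with
$(C_\infty,C_0,-u,t^{-1})$ in place of $(C_0,C_\infty,u,t)$. The elements
\[
\theta'_m:=\chi^m\big(1+t^{-1}\chi^{u}\big)^{-h(m)},\qquad m\in S_\infty,
\]
are therefore a basis of a finitely generated $\CC[t^{-1}]$-algebra $A_\infty$
with $A_\infty/t^{-1}A_\infty\cong\CC[S_\infty]$. For $m\in S_0$ we have
\begin{equation}\label{eq:glue}
\theta'_{\mu(m)}=\chi^{m}\big(\chi^{-u}+t^{-1}\big)^{-h(m)}=t^{h(m)}\theta_m,
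\end{equation}
so $A_0[t^{-1}]=A_\infty[t]$. Thus $A_0$ and $A_\infty$ glue to a sheaf of
algebras $\cA$ on $\PP^1$ which is free as a module over both standard charts.
Its relative $\spec$ is the family required in (i).

For (ii), give $t$ degree $0$, and give $\theta_m$ and $\theta'_m$ degree
$\langle m,v\rangle$. Since $\langle u,v\rangle=0$, formulas \eqref{eq:product}
and \eqref{eq:glue} show that this is a grading of $\cA$. By the positivity of
$v$, the grading is non-negative, each piece has finite rank, and the piece of
degree zero is $\cO_{\PP^1}$. By (b), the relative $\Proj$ of $\cA$ is closed in
the projective bundle of one graded piece, so it is projective over $\PP^1$. It
is flat, since the coordinate rings of its standard affine charts are direct
summands of localizations of $A_0$ or $A_\infty$. Its fibers over $0$ and
$\infty$ are as claimed, since $\Proj$ commutes with base change.
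\end{proof}

\begin{Example}\label{ex:quadric}
Let $M=\ZZ^3$ with coordinates $(d,a,b)$, graded by $d$. Take $u=(0,1,0)$ and
$G=\conv\{(0,0,0),(0,0,1)\}$, so that $h=\min\{0,b\}$. Then $\mu$ maps
\[
C_0=\{|b|\le a\le d\}\qquad\text{onto}\qquad
C_\infty=\{0\le a\le d,\ 0\le a-b\le d\}.
\]
Step 2 produces the generators $x=\theta_{(1,0,0)}$, $y=\theta_{(1,1,0)}$ and
$y_\pm=\theta_{(1,1,\pm1)}$ of $A_0$, and \eqref{eq:product} gives
\[
y_+y_-=y^2+txy.
\]
In the chart at $\infty$ we replace $y_-$ by $y_-'=t^{-1}y_-$, and the equation
becomes $y_+y_-'=t^{-1}y^2+xy$. The fiber over $0$ is the quadric cone
$\PP(1,1,2)$, and the fiber over $\infty$ is $\PP^1\times\PP^1$.
\end{Example}

\section{Proof of the main theorem}\label{sec:main}

Let $N=\ZZ^{n+1}$ with basis $e_0,\ldots,e_n$, and write
$m_i=\langle m,e_i\rangle$ for $m\in M_\QQ$. We place all Newton polytopes in the
span of $e_1,\ldots,e_n$. For a non-zero Laurent polynomial $p$, set
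\[
h_p(m):=\min_{w\in\Delta(p)}\langle m,w\rangle,\qquad
C(p):=\{m\in M_\QQ: m_0+h_p(m)\ge0\}.
\]
Thus $C(p)$ is dual to the cone over $e_0+\Delta(p)$. We have $h_{pq}=h_p+h_q$,
because the parts of $p$ and $q$ of lowest $m$-weight have non-zero product.

Take $u=e_1^*$ and $G=\Delta(g)$. Then $\mu$ adds $h_g(m)$ to $m_1$ and fixes the
other coordinates. For each $i$ with $f_i\ne0$ we have
$h_{f_i/g^i}=h_{f_i}-ih_g$, and this function does not depend on $m_1$. Taking
minima over these $i$, we obtain from \eqref{eq:f}
\begin{align*}
h_{\phi(f)}(\mu(m))
&=\min_i\big\{i\big(m_1+h_g(m)\big)+h_{f_i}(m)-ih_g(m)\big\}\\
&=\min_i\big\{im_1+h_{f_i}(m)\big\}=h_f(m).
\end{align*}
Hence $\mu(C(f))=C(\phi(f))$.

The origin is an interior point of $\Delta(p)\subset\QQ^n$ if and only if
$h_p(m)<0$ whenever $(m_1,\ldots,m_n)\ne0$, that is, if and only if $m_0>0$ on
$C(p)\setminus\{0\}$. This holds for $p=f$ by assumption. Since $\mu$ fixes $0$
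and preserves $m_0$, it also holds for $p=\phi(f)$. We can now apply
Theorem~\ref{thm:family}(ii) with $C_0=C(f)$, $C_\infty=C(\phi(f))$ and $v=e_0$.
By (c), the fibers over $0$ and $\infty$ are $\tv(\Delta(f))$ and
$\tv(\Delta(\phi(f)))$. Theorem~\ref{thm:main} is proved.\qed

\begin{Example}
Following \cite[Section~3]{Ilten}, take $g=1+z_2$ and
$f=z_1z_2^{-1}g^2+z_1^{-1}$, so that $\phi(f)=z_1z_2^{-1}g+z_1^{-1}g$. Here
$C(f)=\{|m_2|\le m_0+m_1\le 2m_0\}$. The substitution
$(d,a,b)=(2m_0,m_0+m_1,m_2)$ identifies $\cA$ with the even-degree part of the
algebra in Example~\ref{ex:quadric}. So $\pi$ is the family of quadrics computed
there.
\end{Example}

\section{Remarks on admissible pairs}\label{sec:adm}

The criterion \cite[Theorem~2.1]{Ilten} allows Minkowski summands which are not
lattice polyhedra. To recover it, we only have to round $h$ down.

Let $N=N'\oplus\ZZ e$, with dual lattice $M=M'\oplus\ZZ u$. Let
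$P,Q,R\subset N'_\QQ$ be polyhedra with a common recession cone $\tau$; these are
$\Delta_0^0,\Delta_0^1,\Delta_\infty$ in \cite{Ilten}. For
$c\in\tau^\vee\cap M'$, let $P(c)$, $Q(c)$, $R(c)$ be the minima of $c$ on them.
Assume that the pairs $P,Q$ and $Q,R$ are \emph{admissible}, meaning that $P(c)$
and $R(c)$ are integers whenever $Q(c)$ is not. The criterion says that the
affine toric varieties of
\[
\sigma_0=\cone\{\tau,\,P+Q+e,\,R-e\},\qquad
\sigma_\infty=\cone\{\tau,\,P+e,\,Q+R-e\}
\]
are the fibers over $0$ and $\infty$ of a flat family on which the torus
$T'=\CC^*\otimes N'$ acts fiberwise.

To prove this, let $C_0=\sigma_0^\vee$ and $C_\infty=\sigma_\infty^\vee$. By
admissibility, the sums $P(c)+Q(c)$ and $Q(c)+R(c)$ can be rounded down term by
term. Therefore, with $c\in\tau^\vee\cap M'$ and $a\in\ZZ$,
\begin{align*}
S_0&=\{c+au: -\lfloor P(c)\rfloor-\lfloor Q(c)\rfloor\le a\le\lfloor R(c)\rfloor\},\\
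S_\infty&=\{c+au: -\lfloor P(c)\rfloor\le a\le\lfloor Q(c)\rfloor+\lfloor R(c)\rfloor\}.
\end{align*}
Write $Q=G+\tau$ with $G\subset N'_\QQ$ a polytope, and put
$h(m)=\lfloor\min_{w\in G}\langle m,w\rangle\rfloor$ for $m\in M$. Then $h$ is
integral and satisfies \eqref{eq:h} on $M$, and $\mu(m)=m+h(m)u$ maps $S_0$ onto
$S_\infty$. Steps 1, 3 and 4 use nothing more about $h$.

For Step 2, let $C^w$ be the cone of those $m\in C_0$ whose minimum on $G$ is
attained at the vertex $w$. Choose generators $r_1,\ldots,r_s\in M$ of this cone
with all $\langle r_i,w\rangle$ integral. Every $m\in C^w\cap M$ has the form
$b+\sum k_ir_i$, where $k_i\in\ZZ_{\ge0}$ and $b$ is one of the finitely many
lattice points of $\sum[0,1]\,r_i$. Then $h(m)=h(b)+\sum k_ih(r_i)$, so
$\theta_m=\theta_b\prod\theta_{r_i}^{k_i}$. Hence $A_0$ is finitely generated,
and so is $A_\infty$ by symmetry. Finally, \eqref{eq:product} and \eqref{eq:glue}
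show that $\cA$ is graded by $M/\ZZ u=M'$. This gives a fiberwise action of $T'$
which extends its action on the two toric fibers, and the criterion follows.

\begin{Remark}
This description also shows how our basis relates to polyhedral divisors. Fix
$c$ and a value $t\in\CC^*$, and write $y=\chi^u$. As $c+au$ runs through $S_0$,
the functions
\[
\theta_{c+au}/\chi^c=y^{a+\lfloor Q(c)\rfloor}(y+t)^{-\lfloor Q(c)\rfloor}
\]
form a basis for the global sections of the divisor
$\lfloor P(c)\rfloor\{0\}+\lfloor Q(c)\rfloor\{-t\}+\lfloor R(c)\rfloor\{\infty\}$
on the projective line with coordinate $y$. So the coefficient $Q$ travels from
$0$ to $\infty$ as $t$ does, just as in the construction of \cite{Ilten,IV}.
\end{Remark}

\end{document}
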